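# Travelling waves on branes ending on branes from supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study eleven-dimensional geometries which describe M2 branes ending on M5 branes and carrying momentum along the intersection. The known static geometries preserve eight supercharges and are governed by one nonlinear equation for a function $K$. We prove that they exhaust the static solutions with these supercharges, without assuming any isometry in the nine transverse directions. We then let $K$ depend on a null coordinate in an arbitrary way and show that every such family extends to an exact 1/8–BPS solution. The remaining fields obey linear equations, and a large class of them is given in closed form by derivatives of $K$ with respect to its moduli. The construction produces all twist-free waves whose wavefronts are 1/4–BPS intersections. All results are local.

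## 1 Introduction

Branes ending on other branes underlie many supersymmetric field theories and the microscopic entropy of several black holes. Their probe description is simple: the endpoint bends the host brane into a harmonic spike [1]. The geometry produced by the spike is much harder to find, since it has few isometries and obeys nonlinear equations.

The static problem for membranes ending on M5 branes was reduced to a nonlinear equation by Rajaraman [2]. A general class with two types of five-branes was found by Lunin [3] as the M theory counterpart of the D3–D5–F1 system. In [3] the solution was derived for a symmetric spike, and its form without isometries was guessed and then checked. Bena, Houppe, Toulikas and Warner [4] rewrote the equations as a single "maze equation" and proved that it captures all solutions with $SO(4)\times SO(4)$ symmetry. They suggested that this remains true without the symmetry.

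Another reason to study these geometries is the M2–M5–P black hole, whose entropy is attributed to independent oscillations of membrane strips stretched between five-branes [5]. The closest earlier work is [6], where a wave was added to a given solution of the maze equation by solving linear equations. That construction has one profile function, it requires $SO(4)\times SU(2)\times U(1)$ or $SO(4)\times SO(3)\times\mathbb R$ symmetry, and its 1/4–BPS background is the same on every wavefront. Examples were analyzed in [7], whose authors expected the symmetry to be unnecessary. Geometries with moving sources are known in chiral null models [8] and in smeared six-dimensional systems [9], where the branes do not bend each other.

In this paper we remove these restrictions. We derive the static solution of [3] from supersymmetry alone. We then show that the maze function may depend on the null coordinate in an arbitrary way, construct all polarizations of the wave, and prove that the list is complete. Given a family of static solutions labelled by positions of the sources, we obtain an exact geometry in which these positions follow independent profiles, and no further differential equation has to be solved.

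We use the methods developed for supersymmetric solutions of eleven-dimensional supergravity in [10, 11]. Layers of linear equations are familiar from six dimensions [9], and prepotentials were used for a similar purpose in five dimensions [12].

The paper is organized as follows. Section 2 describes the static geometries and states their completeness. Section 3 presents the general wave, the solutions in closed form and some examples. The derivations are given in the appendices.

## 2 Static intersections

### 2.1 Supersymmetric brane intersections

We use a frame
$$ds^2=2e^+e^-+e^ie^i+e^me^m+\eta^2,\qquad i=1,\dots,4,\quad m=5,\dots,8,\quad \eta=e^9 .$$
All branes extend along $e^\pm$. In addition, the M2 branes extend along $\eta$, the M5 branes along $e^i$, and the M5′ branes along $e^m$. The preserved spinors satisfy
$$\Gamma^{+-9}\epsilon=\Gamma^{+-1234}\epsilon=\Gamma^{+-5678}\epsilon=\epsilon. \tag{2.1}$$
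The solutions form an eight-dimensional space $S\oplus\bar S$, where $\Gamma^+S=0$ and $\Gamma^-\bar S=0$. A wave along the intersection preserves the four-dimensional space $S$.

### 2.2 Summary of the solution

Let $X$ and $Y$ be two copies of $\mathbb R^4$ with coordinates $x^i$ and $y^m$. For a function $K(x,y,w)$ with $\partial_w^2K>0$ we introduce the Legendre transform
$$z=\partial_wK,\qquad K'=zw-K,\qquad w=\partial_zK' .$$
Either $w$ or $z$ can serve as the ninth coordinate. As in [3], it is useful to keep both:
$$D_i=\frac{\partial}{\partial x^i}\Big|_{y,w},\quad D_m=\frac{\partial}{\partial y^m}\Big|_{x,z},\quad z_i=D_iz,\quad w_m=D_mw,\quad z_w=\partial_wz=\frac1{w_z}.$$
We write $D_x=dx^i\wedge D_i$ and $\Delta_x=D_iD_i$, and similarly for $y$. The maze equation is
$$P=z_wP'>0,\qquad P\equiv-\Delta_xK,\quad P'\equiv-\Delta_yK'. \tag{2.2}$$
It determines two warp factors and a one-form:
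$$h^2h'=P,\qquad hh'^2=P',\qquad \eta=\frac{dw-w_mdy^m}{h'}=\frac{dz-z_idx^i}{h}. \tag{2.3}$$
The static geometry of [3] is
$$ds^2=\frac{2\,du\,dv}{hh'}+h\,ds_X^2+h'ds_Y^2+\eta^2,\qquad C_3=\frac{du\wedge dv\wedge\eta}{hh'}-*D_xz-*D_yw, \tag{2.4}$$
where $*$ is the Hodge dual on $X$ or $Y$. The functions $F,e^{2H},e^{-2\phi}$ of [3] are our $z,z_w,P$. These formulas are invariant under the exchange of $x\leftrightarrow y$, $w\leftrightarrow z$ and of primed and unprimed objects. We call this exchange the *mirror* map.

On functions independent of $u$ and $v$, the Laplacian of (2.4) is
$$\Box=\frac1h\Delta_x+\frac1{h'}\Delta_y+\frac1h\,\partial_w\,P'\,\partial_w . \tag{2.5}$$
It is also invariant under the mirror map.

**Statement I.** *Consider a warped product $\mathbb R^{1,1}\times M_9$ with Poincaré-invariant flux which solves the equations of eleven-dimensional supergravity. Suppose it has eight Killing spinors which are constant along $\mathbb R^{1,1}$ and which span, at each point and in some frame, the solutions of (2.1). Then it is locally given by (2.4), with $K$ satisfying (2.2).*

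The proof is given in Appendices D.1 and D.2.

## 3 General solution with momentum

### 3.1 Summary of the solution

We now allow $X$ and $Y$ to be arbitrary hyper-Kähler four-manifolds, as was done for parallel membranes in [13]. They are oriented so that the Kähler forms are anti-self-dual. Derivatives become covariant, and on forms $\Delta_x,\Delta_y$ denote minus the Hodge Laplacians. A dot denotes $\partial_u$ at fixed $(x,y,w)$.

The wave is specified by the following data, all of which may depend on $u$.

1. A function $K$ which satisfies (2.2) for each value of $u$.

2. A two-form $\gamma$ on $X\times Y$ with one leg in each factor, such that
$$d_x\gamma=\psi_m\wedge dy^m,\qquad d_y\gamma=\psi'_i\wedge dx^i, \tag{3.1}$$
with self-dual $\psi_m$ and $\psi'_i$. This field is constant along the membranes, and it may be set to zero.

3. A self-dual form $a$ on $X$ and a self-dual form $a'$ on $Y$, whose coefficients depend on all nine coordinates and obey
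$$h'\Box a=-2w_m\psi_m-w\nabla_m\psi_m,\qquad h\Box a'=-2z_i\psi_i'-z\nabla_i\psi'_i . \tag{3.2}$$
We define $\alpha=\partial_wa$ and $\alpha'=\partial_za'$.

4. A function $\mathcal F$ satisfying
$$\Box(\mathcal F+\ddot K)=-\frac{\mathcal Q}{h}-\frac{\mathcal Q'}{h'}, \tag{3.3}$$
$$\mathcal Q=\sum_m|D_m\alpha+\psi_m|^2+\partial_z\alpha\cdot(P'\partial_w\alpha+\Delta_xa).$$
Here $\mathcal Q'$ is the mirror of $\mathcal Q$, and the norms are taken on $X$ and $Y$.

In coordinates $(u,v,x,y,w)$, with $\eta=(dw-w_mdy^m)/h'$, the geometry is
$$\begin{aligned}
ds^2&=2e^+e^-+h\,ds_X^2+h'ds_Y^2+\eta^2,\\
e^+&=\frac{du}{hh'},\qquad e^-=dv+\nu+\tfrac12\mathcal F\,du,\qquad \nu=-D_x\dot K-*D_xa-*D_ya',\\
C_3&=e^+\wedge e^-\wedge\eta-*D_xz-*D_yw-du\wedge(\alpha+\alpha'+\gamma).
\end{aligned} \tag{3.4}$$

**Statement II.** *The fields (3.4) solve all equations of eleven-dimensional supergravity and admit four Killing spinors spanning $S$.*

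This is proved in Appendices B and C. Equations (3.1)–(3.3) are linear and are solved one after another, with $u$ as a parameter. In particular, **every $u$-dependent family of static solutions gives an exact wave** with $a=a'=\gamma=0$ and $\mathcal F=-\ddot K$.

### 3.2 Completeness of the solution

Four Killing spinors spanning $S$ define a null Killing vector $\ell=\partial_v$. We call the solution *twist-free* if $\ell\wedge d\ell=0$. It is then foliated by null hypersurfaces of constant $u$.

To isolate one wavefront, we set $u=u_0+\lambda\tilde u$, $v=\tilde v/\lambda$ and send $\lambda$ to zero. The limit is a static solution, which we call the *frozen geometry* at $u_0$. The wave propagates on an M2–M5 intersection if the frozen geometries also preserve $\bar S$.

**Statement III.** *Consider a twist-free solution with four Killing spinors spanning $S$. Suppose that every frozen geometry has the eight supercharges of Statement I, with smooth dependence on $u_0$. Then the solution is locally given by (3.1)–(3.4) with flat $X$ and $Y$.*

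The proof is given in Appendix D.3.

### 3.3 Solutions in closed form

The linear equations are variations of the maze equation. To see this, we use coordinates $(x,y,w)$ and denote partial derivatives of $K$ and $\varphi$ by subscripts. Then
$$w_m=-\frac{K_{wm}}{K_{ww}},\qquad P'=K_{mm}-\frac{K_{wm}K_{wm}}{K_{ww}},$$
and (2.2) becomes
$$\Delta_xK+K_{ww}K_{mm}-K_{wm}K_{wm}=0. \tag{3.5}$$
Using $\Delta_yw=-\partial_zP'$, we can rewrite (2.5) as
$$h\Box\varphi=\Delta_x\varphi+K_{ww}\varphi_{mm}+K_{mm}\varphi_{ww}-2K_{wm}\varphi_{wm}.$$
Let $K$ depend on a parameter $t$, and set $\varphi=\partial_tK$. Differentiating (3.5) once and twice gives
$$\Box\varphi=0,\qquad h\Box\,\partial_t^2K=2\varphi_{wm}\varphi_{wm}-2\varphi_{ww}\varphi_{mm}=2|D_y\varphi_w|^2-2\varphi_{ww}\,\partial_tP' . \tag{3.6}$$
Equation (2.2) implies $\partial_tP'=-w_z(\Delta_x\varphi+P'\varphi_{ww})$. Thus the last expression in (3.6) is $2\mathcal Q$, evaluated on the scalar $\varphi$ in place of $a$ and with $\psi_m=0$.

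Now take flat $X,Y$ and $\gamma=0$. Let $\bar J^I$ and $\bar J'^I$, $I=1,2,3$, be orthogonal bases of constant self-dual forms with squared norm 2. Start from any family of solutions of (2.2). Choose a curve in its parameter space, labelled by $u$, and six arbitrary directions $\partial_{t_I},\partial_{t'_I}$ at each point of the curve. Then (3.6) and its mirror show that
$$a=\sum_I\bar J^I\partial_{t_I}K,\qquad a'=\sum_I\bar J'^I\partial_{t'_I}K',\qquad \mathcal F=-\ddot K-\sum_I\partial_{t_I}^2K-\sum_I\partial_{t'_I}^2K' \tag{3.7}$$
solve (3.2) and (3.3). Here $K$ is differentiated at fixed $w$ and $K'$ at fixed $z$. Any solution of $\Box\mathcal F=0$ can be added to $\mathcal F$.

### 3.4 Example: oscillating sources

Suppose that a family of static solutions is labelled by points $\xi_p\in X$, such as positions of membrane strips. We give these points arbitrary profiles $\xi_p(u)$ and choose $\partial_{t_I}\xi_p^j=-\dot\xi^i_p\bar J^I_{ij}$. After dropping the homogeneous term proportional to $\ddot\xi_p$, equation (3.7) gives $a'=0$ and
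$$\begin{aligned}
a&=-\sum_p(1+*)\Big(\dot\xi_p^idx^i\wedge\frac{\partial K}{\partial\xi_p^j}dx^j\Big),\\
\mathcal F&=-\sum_{p,q}\Big[\dot\xi_p^i\dot\xi_q^j+\sum_I(\bar J^I\dot\xi_p)^i(\bar J^I\dot\xi_q)^j\Big]\frac{\partial^2K}{\partial\xi_p^i\partial\xi_q^j}.
\end{aligned} \tag{3.8}$$
This is an exact solution for any profiles. The expression for $\mathcal F$ has the same form as the quaternionic metric on the moduli space of five-dimensional black holes [14]. Two special cases provide checks.

**Rigid motion.** If $K=K_0(x-\xi(u),y,w)$, then $-*D_xa=-D_x(\dot\xi^iD_iK)-P\dot\xi^idx^i$. The first term cancels $-D_x\dot K$, so
$$\nu=-P\dot\xi^idx^i,\qquad \mathcal F=P|\dot\xi|^2.$$
These terms complete $h\,dx^2$ to $h(dx-\dot\xi\,du)^2$, and we recover the static metric in moving coordinates.

**Parallel membranes.** With $r_p^2=|x-\xi_p|^2+|y-y_p|^2$, the function
$$K=\frac{w^2}2+\frac{|y|^2-|x|^2}8-\sum_p\frac{Q_p}{8|x-\xi_p|^2r_p^2}$$
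solves (2.2) and gives $P=P'=1+\sum_pQ_p/r_p^6$. It is singular on the planes $x=\xi_p$, but these singularities cancel in
$$\nu=-\sum_p\frac{Q_p\dot\xi_p^idx^i}{r_p^6},\qquad \mathcal F=\sum_p\frac{Q_p|\dot\xi_p|^2}{r_p^6}.$$
This is the known chiral null model with independent profiles [8].

### 3.5 Comparison with waves on a fixed background

The $SU(2)\times U(1)$ invariant waves of [6, 7] correspond to $\dot K=0$ and $a'=\gamma=0$. The form $a$ is then a single profile function multiplying $p\,|x|^{-4}\hat\omega$, where $p$ is a scalar and $\hat\omega$ is the invariant self-dual form of constant norm. The Cartesian components of $\hat\omega$ are spherical harmonics of degree two. Therefore $\Box a=0$ reduces to
$$\Big(h\Box-\frac{8}{|x|^2}\Big)\frac{p}{|x|^4}=0,$$
which is equation (2.16) of [7].

Equation (3.7) also gives a wave on every static solution with flat $X,Y$, including the $AdS_3$ geometries of [15]. Taking the directions $\partial_{t_I}$ to be translations in $w$, we find
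$$a=z\,\omega(u),\qquad \mathcal F=-\tfrac12|\omega|^2z_w,$$
where $\omega(u)$ is any self-dual form which is constant on $X$.

## 4 Discussion

We have shown that the static M2–M5–M5′ geometry is the general solution with its supercharges, and we have found all twist-free waves which propagate on it. The only nonlinear equation in the 1/8–BPS problem is the static one. Momentum is added by its first and second variations.

Our results are local. We have not constructed solutions of (2.2) with prescribed sources, and we have not analyzed the regularity of (3.8) near a general source. Statement III does not cover solutions with $\ell\wedge d\ell\ne0$, nor those whose wavefronts preserve only four supercharges. In six dimensions the twist supplies the Kaluza–Klein dipole charge needed for smooth geometries [9], and it would be interesting to include it here.

## Appendix A. Conventions

We follow [10]. Forms act on spinors by Clifford multiplication, and the equations are
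$$\begin{gathered}
R_{\mu\nu}=\tfrac1{12}\big(F_{\mu abc}F_\nu{}^{abc}-\tfrac1{12}g_{\mu\nu}F_{abcd}F^{abcd}\big),\qquad d*_{11}F+\tfrac12F\wedge F=0,\\
\nabla_c\epsilon+\big(\tfrac1{12}e_c\wedge F-\tfrac16i_cF\big)\epsilon=0 .
\end{gathered}$$
The spin connection is
$$\nabla_c\epsilon=e_c(\epsilon)+\tfrac12\omega_c\epsilon,\qquad \omega_c=-\tfrac12\big(de_c+e^a\wedge i_cde_a\big). \tag{A.1}$$
We use three published facts.

- **(F1)** [10] The symmetric bilinears $\ell,\Sigma_2,\Sigma_5$ of any pair of Killing spinors satisfy $d\Sigma_2=i_\ell F$ and $d\Sigma_5=i_\ell *_{11}F-\Sigma_2\wedge F$, and $\ell$ is a Killing vector.
- **(F2)** [10] Given a Killing spinor with null $\ell=e^+$, the Bianchi identity and the flux equation imply all Einstein equations except the $++$ component.
- **(F3)** [16] A Killing spinor is invariant under its own vector $\ell$.

We set $h=e^{2B}$, $h'=e^{2B'}$, $A=-B-B'$, $V=e^{1234}$ and $V'=e^{5678}$. The Hodge dual on $X$ or $Y$ with the warp factor included is denoted by $\star$. Thus $\star\xi=h*\xi$ for a one-form on $X$, and $\star\star=-1$ on odd forms.

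The nine-dimensional volume form is $\eta\wedge V\wedge V'$. The eleven-dimensional one is $-e^+\wedge e^-\wedge\eta\wedge V\wedge V'$, in agreement with (2.1) and $\Gamma_{01\dots10}=1$. For a $p$-form $\beta$ on $X$ and a $q$-form $\beta'$ on $Y$,
$$*_9(\eta\wedge\beta\wedge\beta')=(-1)^{pq}\star\beta\wedge\star\beta',\qquad *_9(\beta\wedge\beta')=(-1)^{pq+p+q}\,\eta\wedge\star\beta\wedge\star\beta' . \tag{A.2}$$

We split forms as $\beta=\beta_0+\eta\wedge\beta_1$, and a superscript $(p,q)$ counts the legs along $X$ and $Y$. The self-dual forms are $\Lambda^+=\Lambda_X^+\oplus\Lambda_Y^+$. The exterior derivative at fixed $u$ is $\hat d$, and $N$ is the unit vector dual to $\eta$. In the coordinates of section 2,
$$\hat d=D_x+D_y+\eta\wedge N,\qquad N=h'\partial_w=h\partial_z,\qquad \theta\equiv h\eta,\quad\theta'\equiv h'\eta .$$
The derivative $D_i$ commutes with $\partial_w$ and $\partial_u$, the derivative $D_m$ commutes with $\partial_z$, and
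$$[D_i,D_m]=(D_iw_m)\partial_w,\qquad[\partial_w,D_m]=(\partial_ww_m)\partial_w,\qquad[\partial_u,D_m]=\dot w_m\partial_w. \tag{A.3}$$
Applying the first relation to $z$ gives $D_mz_i=-z_wD_iw_m$.

For self-dual $a$, the codifferential $\delta a=-*D_xa$ is divergence-free and satisfies
$$(1+*)D_x\delta a=-\Delta_xa. \tag{A.4}$$
In Appendices B and C, two derivatives along the same factor are exchanged only through $d^2=\delta^2=0$. The calculations therefore hold for curved $X$ and $Y$.

## Appendix B. Equations for the Killing spinors

### B.1 Formulation of the problem

We consider $v$-independent fields
$$e^+=e^{2A}du,\qquad e^-=dv+\nu+\tfrac12\mathcal Fdu,\qquad F=e^+\wedge e^-\wedge E+G+e^+\wedge\Xi. \tag{B.1}$$
The forms $\nu,E,G,\Xi$ and the frames $e^M$, $M=1,\dots,9$, have no legs along $du$ or $dv$. The spinors are constant elements of $S$, so
$$\Gamma^+\epsilon=0,\qquad\Gamma^{+-}\epsilon=V\epsilon=V'\epsilon=\eta\,\epsilon=\epsilon .$$
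Up to terms $e^+\wedge e^M$, which annihilate $S$, equation (A.1) gives
$$\omega_-=0,\qquad\omega_+=e^-\wedge\hat dA-\tfrac12\hat d\nu-\tfrac12e^{-2A}e^M\wedge\dot e^M,\qquad\omega_M=\hat\omega_M+\partial_MA\;e^+\wedge e^-,$$
where $\hat\omega$ is the nine-dimensional connection.

The $-$ component of the Killing spinor equation is then trivial. The $+$ component splits according to the eigenvalue of $\Gamma^{+-}$:
$$(6\hat dA+G-2E)\epsilon=0, \tag{B.2}$$
$$(\hat d\nu+e^{-2A}e^M\wedge\dot e^M+\Xi)\epsilon=0. \tag{B.3}$$
In the $M$ component the flux acts as $\frac1{12}e_M(E+G)-\frac14i_M(E+G)$. Eliminating $G\epsilon$ from the first term by (B.2), we find
$$\big(\hat\omega_M-e_M\wedge\hat dA+\tfrac12e_M\wedge E-\tfrac12i_MG\big)\epsilon=0. \tag{B.4}$$

### B.2 Looking at the projectors

Equations (B.3) and (B.4) both state that the sum of a two-form $\beta$ and a three-form $\tau$ annihilates $S$. This happens if and only if
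$$\begin{aligned}
&\text{(i)}\quad\beta_0+\tau_1\in\Lambda^+,\\
&\text{(ii)}\quad\tau_0^{3,0}=\star\beta_1^{1,0},\qquad\tau_0^{0,3}=\star\beta_1^{0,1},\\
&\text{(iii)}\quad\tau_0^{2,1}\in\Lambda_X^+\otimes\Lambda_Y^1,\qquad\tau_0^{1,2}\in\Lambda^1_X\otimes\Lambda_Y^+ .
\end{aligned} \tag{B.5}$$
Indeed, $\eta\epsilon=\epsilon$ reduces $\beta+\tau$ to $(\beta_0+\tau_1)+(\tau_0-\beta_1)$. The conditions $V\epsilon=V'\epsilon=\epsilon$ imply that $\Lambda^+$ annihilates $S$ and that $(\star\xi)\epsilon=\xi\epsilon$ for one-forms. The remaining components lie in seven inequivalent irreducible representations of $SO(4)\times SO(4)$, and each of them acts nontrivially on $S$. Hence they must vanish separately.

### B.3 Solving the equations on a wavefront

Let $e^i$ and $e^m$ be $e^B$ and $e^{B'}$ times frames adapted to the hyper-Kähler structures of $X$ and $Y$. For now $\eta$ is arbitrary, and $D_x,D_y$ denote the $(1,0)$ and $(0,1)$ parts of $\hat d$. Writing $\hat d\eta=\eta\wedge\kappa+\Omega$, we find, modulo $\Lambda^+$,
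$$\hat\omega_i=e^i\wedge\hat dB-\tfrac12\eta\wedge i_i\Omega,\qquad\hat\omega_m=e^m\wedge\hat dB'-\tfrac12\eta\wedge i_m\Omega,\qquad\hat\omega_9=-\eta\wedge\kappa-\tfrac12\Omega .$$
We apply (B.5) to (B.4). Each relation below comes with its mirror.

For $M=9$ we obtain
$$E_0-\Omega\in\Lambda^+,\qquad G_1^{3,0}=2\star(\kappa^{1,0}+D_xA),\qquad G_1^{2,1}\in\Lambda^+_X\otimes\Lambda^1_Y. \tag{B.6}$$

For $M=i$, condition (i) reads
$$e^i\wedge\big[2(D_x+D_y)(B-A)-E_1\big]+i_iG_1\in\Lambda^+ .$$
Its $(1,1)$ part contains one term proportional to $\delta_{ij}$ and one antisymmetric in $i,j$. Hence $G_1^{2,1}=0$ and $E_1^{0,1}=2D_y(B-A)$. In the $(2,0)$ part we use the mirror of the last relation and $i_i\star\xi=-*(e^i\wedge\xi)$. This gives $G_1^{3,0}=-2\star D_x(B-B')$, and then (B.6) fixes $\kappa$.

With $G_0^{4,0}=gV$, condition (ii) becomes
$$i_i\big(\Omega^{2,0}-*E_0^{2,0}\big)=\big[g-2N(B-A)\big]e^i,\qquad i_iG_0^{1,3}=\star\, i_i\Omega^{1,1}.$$
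The two sides of the first equation vanish separately. Together with (B.6), this makes $E_0^{2,0}=\Omega^{2,0}$ self-dual. The $(2,1)$ part of condition (iii) is now an identity, and its $(1,2)$ part makes $G_0^{2,2}$ self-dual on $Y$.

Collecting these results, we find that (B.4) is equivalent to
$$\kappa=2D_xB'+2D_yB,\qquad\Omega^{2,0},\Omega^{0,2}\in\Lambda^+,\qquad E=e^{-2A}\hat d(e^{2A}\eta), \tag{B.7}$$
$$\begin{aligned}
G={}&2N(B-A)V+2N(B'-A)V'-2\eta\wedge\star D_x(B-B')+2\eta\wedge\star D_y(B-B')\\
&+\Omega_{im}(\star e^i\wedge e^m+e^i\wedge\star e^m)+\rho,\qquad\rho\in\Lambda_X^+\otimes\Lambda_Y^+ .
\end{aligned} \tag{B.8}$$
Equation (B.2) then holds automatically. The terms with $\Omega_{im}$ cancel, and the remainder is $2\hat d(A+B+B')=0$.

Suppose now that $\Omega^{2,0}=\Omega^{0,2}=\rho=0$. The formula for $\kappa$ says that $h\eta$ is closed modulo $dx^i$ and that $h'\eta$ is closed modulo $dy^m$. This is equivalent to the local existence of $z$ and $w$ such that $\eta$ has the two forms (2.3). Then $z_w=h/h'$ and
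$$\Omega=-\frac{D_iw_m}{h'}\,dx^i\wedge dy^m=\frac{D_mz_i}{h}\,dx^i\wedge dy^m .$$
With $P=h^2h'$, $P'=hh'^2$, $c=-*D_xz$ and $c'=-*D_yw$, equation (B.8) becomes
$$G=\hat d(c+c')+(\Delta_xz+\partial_wP)\,{\rm vol}_X+(\Delta_yw+\partial_zP')\,{\rm vol}_Y . \tag{B.9}$$
Both brackets vanish when $P$ and $P'$ come from $K$. Thus the fields (3.4) satisfy (B.2) and (B.4).

### B.4 Solving the equation along the wave

It is convenient to write
$$F=d(e^+\wedge e^-\wedge\eta)+G+du\wedge\Psi,\qquad\Psi=e^{2A}(\Xi+\eta\wedge\hat d\nu).$$
The remaining Bianchi identity is $\hat d\Psi=\dot G$. We also have $e^M\wedge\dot e^M=\eta\wedge\dot\eta=-\eta\wedge\dot w_mdy^m/h'$. In the gauge $\nu(N)=0$, conditions (B.5) turn (B.3) into
$$\Psi_1\in\Lambda^+,\qquad\Psi_0^{2,1}\in\Lambda^+_X\otimes\Lambda^1_Y,\qquad\Psi_0^{1,2}\in\Lambda^1_X\otimes\Lambda_Y^+, \tag{B.10}$$
$$\Psi_0^{3,0}=*\,\partial_w\nu^{1,0},\qquad\Psi_0^{0,3}=*\,\partial_z\nu^{0,1}+\dot c' . \tag{B.11}$$
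The potential (3.4) gives
$$\Psi=\dot c+\dot c'+\hat db,\qquad b=\alpha+\alpha'+\gamma, \tag{B.12}$$
which satisfies (B.10). Equations (B.11) become
$$\partial_w\nu^{1,0}=-D_x\dot z-*D_x\alpha,\qquad\partial_z\nu^{0,1}=-*D_y\alpha'. \tag{B.13}$$
They are solved by
$$\nu=-D_x\dot K+\delta a+\delta a'+d_xk, \tag{B.14}$$
for any function $k(u,x,y)$. In (3.4) we have $k=0$, but we keep $k$ for use in Appendix D. This completes the check of supersymmetry.

## Appendix C. Equations of motion

### C.1 Equation for the flux

For the fields (B.1),
$$*_{11}F=*_9E-e^+\wedge e^-\wedge*_9G-e^+\wedge*_9\Xi .$$
The flux equation has three components:
$$\hat d(e^{2A}*_9G)=e^{2A}E\wedge G, \tag{C.1}$$
$$\hat d*_9E+\tfrac12G\wedge G=0, \tag{C.2}$$
$$\partial_u*_9E+\hat d(e^{2A}*_9\Xi)+e^{2A}(\hat d\nu\wedge*_9G+\Xi\wedge G)=0. \tag{C.3}$$

**First component.** Applying (A.2) to (B.8) with $\rho=0$ gives
$$e^{2A}*_9G=e^{2A}\eta\wedge G-\hat d\big(e^{2A}(V+V')\big). \tag{C.4}$$
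Equation (C.1) follows from (B.7) and $\hat dG=0$.

**Second component.** We take $P=-\Delta_xK$ and, for later use, $P'=-\Delta_yK'+\mu(x,y)$. Then $G=\hat d(c+c')$ and $\frac12G\wedge G=\hat d(c\wedge\hat dc')$. A direct evaluation gives
$$\begin{aligned}
*_9E+c\wedge\hat dc'={}&(D_i-z_i\partial_z)P'\;*dx^i\wedge{\rm vol}_Y+(D_mP-z_iD_iw_m)\,{\rm vol}_X\wedge*dy^m\\
&+(D_i-z_i\partial_z)w_m\;\theta\wedge*dx^i\wedge*dy^m .
\end{aligned}$$
Define $p_{im}=-D_mD_iK$. The operator $D_i-z_i\partial_z$ is the derivative at fixed $z$. It commutes with $D_m$ and maps $K'$ to $-D_iK$. Together with (A.3), this gives
$$-D_mp_{im}=(D_i-z_i\partial_z)(P'-\mu),\quad D_ip_{im}=D_mP-z_iD_iw_m,\quad\partial_zp_{im}=(D_i-z_i\partial_z)w_m .$$
Therefore
$$*_9E+c\wedge\hat dc'=\hat d\,\mathcal C+*d_x\mu\wedge{\rm vol}_Y,\qquad\mathcal C=p_{im}*dx^i\wedge*dy^m . \tag{C.5}$$
Thus (C.2) is equivalent to $\Delta_x\mu=0$. From now on $\mu=0$.

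**Third component.** Substituting (C.4), (C.5) and (B.12) into (C.3), we obtain
$$\hat d\,\mathcal W=0,\qquad\mathcal W=\dot{\mathcal C}+c\wedge\dot c'+b\wedge G+e^{2A}\big[*_9\Xi-\hat d\nu\wedge(V+V')\big].$$
Let $f=(\hat d\nu)_0$. By (A.2) and (B.11), the contributions of $(\hat d\nu)_1$ cancel, and the last term of $\mathcal W$ equals
$$\begin{aligned}
&\Big\{\big[P'\partial_z\alpha-w_z(1+*)f^{2,0}\big]\wedge{\rm vol}_Y-\theta'\wedge(D_m\alpha+\psi_m)\wedge*dy^m+\text{mirror}\Big\}\\
&\qquad+f_{im}*dx^i\wedge*dy^m+\eta\wedge\dot\eta\wedge V .
\end{aligned}$$
Here $f_{im}=D_i\nu_m-D_m\nu_i$. The form $\eta\wedge\dot\eta\wedge V=\hat dz\wedge\hat d\dot z\wedge{\rm vol}_X$ is closed. The rest of $\mathcal W$ splits into the following pieces.

*Terms with $\dot K$ and $k$.* They multiply $*dx^i\wedge*dy^m$. The contributions of $\dot{\mathcal C}$, $c\wedge\dot c'$ and $f_{im}$ are, in this order,
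$$(-D_mD_i\dot K-z_i\dot w_m)+z_i\dot w_m+(D_mD_i\dot K-\partial_i\partial_mk)=-\partial_i\partial_mk .$$
Thus the $u$-dependence of $K$ drops out.

*Terms with $a$.* Since $\alpha\wedge\hat dc=0$, equation (A.4) gives
$$\mathcal W_a=\alpha\wedge\hat dc'+(P'\partial_z\alpha+w_z\Delta_xa)\wedge{\rm vol}_Y-(D_mD_xa+\theta'\wedge D_m\alpha)\wedge*dy^m .$$
We use
$$\hat dc'=-(D_xw_m+\theta'\partial_ww_m)\wedge*dy^m+\partial_zP'\,{\rm vol}_Y .$$
The first term here cancels the commutators (A.3) which arise in $\hat d(D_ma\wedge*dy^m)$. The result is
$$\mathcal W_a+\hat d(D_ma\wedge*dy^m)=\big[\partial_z(P'\alpha)+w_z\Delta_xa+\Delta_ya\big]\wedge{\rm vol}_Y=h'\Box a\wedge{\rm vol}_Y .$$

*Terms with $\psi_m$.* Using $d_x\psi_m=0$ and $\theta'=dw-w_mdy^m$, we find that their contribution to $\hat d\mathcal W$ is
$$\psi_m\wedge dy^m\wedge\hat dc'-\hat d(\theta'\wedge\psi_m\wedge*dy^m)=\hat d\big[(2w_m\psi_m+w\nabla_m\psi_m)\wedge{\rm vol}_Y\big].$$

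The terms with $a'$ and $\psi_i'$ are the mirrors of these. Define $\mathcal M=h'\Box a+2w_m\psi_m+w\nabla_m\psi_m$ and its mirror $\mathcal M'$. Then (C.3) is equivalent to
$$N\mathcal M=N\mathcal M'=0,\qquad\delta\mathcal M+d_x\Delta_yk=0,\qquad\delta\mathcal M'-d_y\Delta_xk=0. \tag{C.6}$$
These equations hold for $k=0$ by virtue of (3.2).

### C.2 Einstein equation

By (F2), it remains to impose $R(U,U)=\frac12e^{4A}|\Xi|^2$ for the null vector $U=\partial_u-\frac12\mathcal F\partial_v$. We use the identity
$$R(U,U)=\nabla\cdot(\nabla_UU)-U(\nabla\cdot U)-\nabla_aU^b\nabla_bU^a .$$
Let $g$ be the nine-dimensional metric and $j=\dot\nu-\frac12\hat d\mathcal F$. Then
$$\nabla_UU=2\dot AU+e^{2A}j,\qquad\nabla\cdot U=2\dot A+\tfrac12{\rm tr}\,\dot g,$$
$$\nabla_aU^b\nabla_bU^a=4\dot A^2+\tfrac14\dot g_{MN}\dot g^{\,MN}+2e^{2A}j\cdot\hat dA-\tfrac12e^{4A}|\hat d\nu|^2,$$
where the indices of $\dot g$ are raised with $g$. The Einstein equation becomes
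$$e^{2A}\Box\mathcal F=2\hat\nabla\cdot(e^{2A}\dot\nu)+e^{4A}\big(|\hat d\nu|^2-|\Xi|^2\big)+2\dot A\,{\rm tr}\,\dot g-\partial_u{\rm tr}\,\dot g-\tfrac12\dot g_{MN}\dot g^{\,MN}. \tag{C.7}$$

We evaluate the right-hand side for (3.4). The nine-dimensional volume density is $P$ in the coordinates $(x,y,w)$ and $P'$ in the coordinates $(x,y,z)$. Since $\delta a$ and $\delta a'$ are divergence-free, (A.3) gives
$$2\hat\nabla\cdot(e^{2A}\dot\nu)=\frac{2D_i\dot\nu_i}{P}+\frac{2D_m\dot\nu_m}{P'}=\frac{2\ddot P}P-\frac{2\dot w_m\partial_w\nu_m}{P'} .$$
Next we substitute $e^{2A}\Xi=\Psi-e^{2A}\eta\wedge f$ and use (B.11) and (A.4):
$$e^{4A}\big(|\hat d\nu|^2-|\Xi|^2\big)=-\frac{\mathcal Q}P-\frac{\mathcal Q'}{P'}+\frac{2\dot w_m\partial_w\nu_m}{P'}-\frac{\dot w_m\dot w_m}{h'^3}.$$
Finally,
$${\rm tr}\,\dot g=\frac{2\dot P}P=8\dot B+4\dot B',\qquad\tfrac12\dot g_{MN}\dot g^{\,MN}=8\dot B^2+16\dot B'^2+\frac{\dot w_m\dot w_m}{h'^3}.$$

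In the sum, the terms with $\partial_w\nu_m$ cancel. The terms with derivatives of the warp factors combine into
$$8(\dot B-\dot B')(\dot B+2\dot B')=\frac{2\dot z_w\dot P'}{P}.$$
Multiplying (C.7) by $P$ and using $z_w\dot w_m=-D_m\dot z$, we arrive at
$$h\Box\mathcal F=2\dot z_w\dot P'-2|D_y\dot z|^2-\mathcal Q-z_w\mathcal Q' .$$
By (3.6) with $t=u$, the first two terms equal $-h\Box\ddot K$. This is equation (3.3), and Statement II is proved.

## Appendix D. Completeness

### D.1 Analysis of bilinears

Suppose that four Killing spinors span $S$. All their vector bilinears point along $e_-$. Two proportional Killing vectors have a constant ratio, so a constant change of basis gives $\ell^{rs}=\delta^{rs}\ell$. We boost the frame to set $\ell=e_-$. Anti-self-dual rotations of $e^i$ and $e^m$ act on $S$ as the full $SO(4)$, and we use them to make the spinors constant.

The two-form bilinears are proportional to $\delta^{rs}e^+\wedge\eta$. The traceless part of $\Sigma_5^{rs}$ is spanned by the nine forms $e^+\wedge J^I\wedge J'^J$, where $J^I$ and $J'^J$ are the standard anti-self-dual forms built from $e^i$ and $e^m$. By (F1), these nine forms are closed.

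Now consider the static solutions of Statement I, so that $e^+=e^{2A}du$. With $j^I=e^AJ^I$ and $j'^J=e^AJ'^J$ we have
$$\hat d(j^I\wedge j'^J)=0. \tag{D.1}$$
The Killing spinor equation preserves $\Gamma^{+-}$ on spinors which are constant along $\mathbb R^{1,1}$, so four other Killing spinors span $\bar S$. Self-dual rotations make them constant without affecting $S$. Hence (D.1) also holds for the self-dual forms $\bar j^I$ and $\bar j'^J$.

We decompose (D.1) by the numbers $(p,q,r)$ of legs along $e^i,e^m,\eta$. We use the fact that the wedge product with a nondegenerate two-form in four dimensions is injective on one-forms.

- The $(1,3,1)$ part gives $(\hat dj^I)^{1,1,1}=0$.
- The $(1,4,0)$ part makes $(\hat de^i)^{0,2,0}$ self-dual. The barred equation makes it anti-self-dual, so it vanishes.
- To analyze the terms with $p=2$, we expand
$$(\hat dj^I)^{2,1,0}+(\hat dj^I)^{2,0,1}=\lambda^{IL}\wedge j^L+\bar\lambda^{IL}\wedge\bar j^L .$$
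Equation (D.1) gives $\bar\lambda^{IL}=0$, $\lambda^{IL}=\lambda\,\delta^{IL}$ and $(\hat dj'^J)^{0,3,0}+(\hat dj'^J)^{0,2,1}=-\lambda\wedge j'^J$.

Combining these relations with their mirrors, we find a single one-form $\vartheta$ such that
$$\hat dj^I=\vartheta\wedge j^I,\qquad\hat dj'^J=-\vartheta\wedge j'^J .$$
The first equation implies that $\hat d\vartheta$ has type $(2,0,0)$, and the second that it has type $(0,2,0)$. Therefore $\vartheta=\hat d\chi$ locally.

The barred forms define $\bar\vartheta$ in the same way. Since $j^1\wedge j^1=-\bar j^1\wedge\bar j^1$, we have $(\vartheta-\bar\vartheta)\wedge V=0$, and likewise $(\vartheta-\bar\vartheta)\wedge V'=0$. Thus $\bar\vartheta=\vartheta$.

It follows that all six forms $\hat e^i\wedge\hat e^j$ are closed, where $\hat e^i=e^{(A-\chi)/2}e^i$. This forces $\hat d\hat e^i=0$. Indeed, wedging $\hat d(\hat e^i\wedge\hat e^j)=0$ with $\hat e^i$ for all $j$ gives $\hat d\hat e^i=\hat e^i\wedge\phi_i$, with no sum. Then $(\phi_i+\phi_j)\wedge\hat e^i\wedge\hat e^j=0$ for all pairs, which makes $\phi_i$ proportional to $\hat e^i$. The same argument applies to $e^{(A+\chi)/2}e^m$. We conclude that
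$$e^i=e^Bdx^i,\qquad e^m=e^{B'}dy^m,\qquad A+B+B'=0 .$$

### D.2 Static solutions

The analysis of Appendix B.3 now applies. The spinors in $\bar S$ satisfy the same equations with $u\leftrightarrow v$, $\eta\to-\eta$ and with the orientations of $X$ and $Y$ reversed. Hence $\Omega^{2,0}$, $\Omega^{0,2}$ and $\rho$ are both self-dual and anti-self-dual, so they vanish. The coordinates $z,w$ exist, and $G$ is given by (B.9).

Let $\mathcal G_x$ and $\mathcal G_y$ be local right inverses of the flat Laplacians, defined by a cutoff followed by convolution with the Green's function. Each of them commutes with derivatives in the other variables.

The Bianchi identity says that the two brackets in (B.9) depend only on $x$ and only on $y$, respectively. We remove them by the shifts $z\to z+\zeta(x)$ and $w\to w+\zeta'(y)$, which preserve (2.3).

Next we choose $K$ with $\partial_wK=z$. Then $\Delta_xK+P$ does not depend on $w$, and we cancel it by adding a function of $(x,y)$ to $K$. The function $\mu=\Delta_yK'+P'$ does not depend on $z$, and (C.5) shows that the flux equation requires $\Delta_x\mu=0$. Therefore the shift $K\to K+\mathcal G_y\mu$ preserves $P=-\Delta_xK$ and sets $\mu=0$.

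Finally, the relation $z_w=h/h'=P/P'$ is the maze equation (2.2). This proves Statement I.

### D.3 Waves

Under the assumptions of Statement III we can write $\ell=\partial_v$ and $e^+=e^{2A}du$. By (F3), the frame in which the spinors are constant can be chosen independent of $v$. By (F1), $F$ is independent of $v$ and $i_\ell F$ is proportional to $du$.

We apply the previous two subsections to each frozen geometry. Every step there can be performed smoothly in $u$, and we obtain coordinates $(x,y,w)$ and a family $K(u)$. Null rotations act trivially on $S$, and we use them to remove the $du$ components of $e^M$. The fields now have the form (B.1), with the wavefronts of section 2. After a shift of $v$ which sets $\nu(N)=0$, they must satisfy (B.10), (B.11) and $\hat d\Psi=\dot G$.

**Form of $\Psi$.** By (B.10) we can choose self-dual $\alpha,\alpha'$ with $N(\alpha+\alpha')=\Psi_1$. Then $\Psi-\dot c-\dot c'-\hat d(\alpha+\alpha')$ is closed and has no leg along $\eta$. It therefore equals $db_0$ for a two-form $b_0$ on $X\times Y$.

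For an anti-self-dual form $\beta$ on $X$ we have $(1-*)d\,\delta\,\mathcal G_x\beta=-\beta$. Hence a gauge transformation of $b_0$ makes $b_0^{2,0}$ self-dual, and similarly $b_0^{0,2}$. We absorb these components into $\alpha$ and $\alpha'$. The remainder $\gamma=b_0^{1,1}$ obeys (3.1) because of (B.10). This establishes (B.12).

**Form of $\nu$.** We choose self-dual $a,a'$ with $\partial_wa=\alpha$ and $\partial_za'=\alpha'$. By (B.13), the difference $\nu+D_x\dot K-\delta a-\delta a'$ is a one-form on $X\times Y$. Any one-form on $X$ can be written locally as
$$\xi=-d\,\delta\,\mathcal G_x\xi-\delta\,(1+*)\,d\,\mathcal G_x\xi ,$$
and the same is true on $Y$. We absorb the codifferentials into $a$ and $a'$, and remove the $y$-gradient by a shift of $v$. This gives (B.14).

**Field equations.** The flux equation now implies (C.6). In particular, $\mathcal M$ depends only on $(u,x,y)$. Define
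$$a_0=\mathcal G_y\mathcal M,\qquad k_0=\mathcal G_y\Delta_yk .$$
Then $\delta a_0+d_xk_0=0$, which implies $\Delta_xa_0=0$ and $\Delta_xk_0=0$. The replacement $(a,k)\to(a-a_0,k-k_0)$ leaves $\nu$ and $\alpha$ unchanged, and it sets $\mathcal M=\Delta_yk=0$.

Similarly, we subtract $a_0'=\mathcal G_x\mathcal M'$ from $a'$ and $k_0'=\mathcal G_x\Delta_xk$ from $k$. These satisfy $\delta a_0'=d_yk_0'$, so they are harmonic in $y$, and $\nu$ changes only by the gradient $-dk_0'$. This step sets $\mathcal M'=\Delta_xk=0$ and preserves $\Delta_yk=0$.

The function $k$ is now harmonic in $x$ and in $y$ separately. The shift $K\to K-\int k\,du$ removes it from (B.14) without changing $z$, $P$ or $P'$. We have arrived at (3.4) and (3.2), and by Appendix C.2 the Einstein equation is (3.3). This proves Statement III.

## References

1. C. G. Callan and J. M. Maldacena, hep-th/9708147.
2. A. Rajaraman, hep-th/0007241.
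3. O. Lunin, "Strings ending on branes from supergravity," arXiv:0706.3396.
4. I. Bena, A. Houppe, D. Toulikas and N. P. Warner, "Maze Topiary in Supergravity," arXiv:2312.02286.
5. I. Bena, S. D. Hampton, A. Houppe, Y. Li and D. Toulikas, arXiv:2211.14326.
6. I. Bena, R. Dulac, A. Houppe, D. Toulikas and N. P. Warner, "Waves on Mazes," arXiv:2404.14477.
7. T. Ramella and N. P. Warner, "Localizing Momentum Waves on Mazes," arXiv:2608.13647.
8. G. T. Horowitz and A. A. Tseytlin, hep-th/9409021; C. G. Callan, J. M. Maldacena and A. W. Peet, hep-th/9510134; A. Dabholkar, J. P. Gauntlett, J. A. Harvey and D. Waldram, hep-th/9511053; O. Lunin and S. D. Mathur, hep-th/0109154.
9. J. B. Gutowski, D. Martelli and H. S. Reall, hep-th/0306235; I. Bena, S. Giusto, M. Shigemori and N. P. Warner, arXiv:1110.2781; A. Fayiz and E. J. Martinec, arXiv:2611.31945.
10. J. P. Gauntlett and S. Pakis, hep-th/0212008.
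11. J. P. Gauntlett, J. B. Gutowski and S. Pakis, hep-th/0311112.
12. A. Tyukov, R. Walker and N. P. Warner, arXiv:1807.06596.
13. J. P. Gauntlett, G. W. Gibbons, G. Papadopoulos and P. K. Townsend, hep-th/9702202.
14. J. Michelson and A. Strominger, hep-th/9908044.
15. C. Bachas, E. D'Hoker, J. Estes and D. Krym, arXiv:1312.5477; I. Bena, S. Chakraborty, D. Toulikas and N. P. Warner, arXiv:2407.01665.
16. J. Figueroa-O'Farrill, P. Meessen and S. Philip, hep-th/0409170.
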